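\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\mathrm{lo}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of global well-posedness for quartic KdV]{A short proof of global well-posedness below $L^2$ for the quartic Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Correia's theorem on the global well-posedness of the real-valued quartic Korteweg-de Vries equation in $H^s(\R)$, $s>-1/24$. The argument rests on one quintilinear estimate and needs no correction to the energy.
\end{abstract}
\maketitle

\section{Introduction}

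This note concerns the Cauchy problem
\begin{equation}\label{4kdv}\tag{4KdV}
u_t+u_{xxx}+(u^4)_x=0,\qquad u(0)=u_0\in H^s(\R\to\R).
\end{equation}
Its local theory is due to Gr\"unrock \cite{G} for $s>-1/6$ and to Tao \cite{T} in the scale-invariant space $\dot H^{-1/6}$. When $s\ge0$, solutions are global \cite{G}, because the mass $\|u(t)\|_{L^2}^2$ is constant in time.

Below $L^2$, large data have been treated with the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Gr\"unrock, Panthee and Silva \cite{GPS} reached $s>-1/42$, and Correia \cite{C} reached $s>-1/24$, which to our knowledge is still the best threshold. Correia adds to the almost conserved mass a quintic correction, truncated near the resonant set. Its time derivative contains an 8-linear term, which is bounded in several frequency regions by means of sublevel set estimates, interpolation and Morse's lemma.

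Our aim is to show that the correction can be dispensed with. We use instead the fact that a high-frequency component of the solution stays close to a free wave for a long time. This follows from H\"older's inequality and three classical estimates for the Airy group $S(t)=e^{-t\partial_x^3}$, and it gives

\begin{thm}\label{thm:main}
If $s>-1/24$, then \eqref{4kdv} is globally well-posed in $H^s(\R\to\R)$. If moreover $s\le 0$ and $\eta>-s/(1+24s)$, then, for every $T>0$,
\begin{equation}\label{eq:growth}
\sup_{t\in[0,T]}\Big(\|u(t)\|_{H^s}+\|u(t)-S(t)u_0\|_{L^2}\Big)\le C(1+T)^\eta\|u_0\|_{H^s},
\end{equation}
where $C$ depends only on $s$, $\eta$ and an upper bound for $\|u_0\|_{H^s}$.
\end{thm}

This contains \cite[Theorem 1]{C}, where the $H^s$ bound is stated for $\eta>-2s/(1+24s)$.\footnote{The constants in \cite{C,GPS} also depend on the size of $u_0$, through the choice of the scaling parameter.}

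\section{Description of the method}\label{sec:descript}

Fix $s=-\sigma$ with $0<\sigma<1/24$, and a number $\alpha\in(1/2,1)$ which will eventually be close to $1$. Implicit constants depend only on $s$ and $\alpha$. For $N\ge1$, let $I$ be the Fourier multiplier with symbol
$$
m(\xi)=\min\{1,N/|\xi|\}^{\sigma}.
$$
By the scaling argument of \cite{CKSTT,GPS}, it is enough to control the solution up to time $N^\alpha$ when $\|Iu_0\|_{L^2}$ is small. We do so by following each frequency $K$ on its own time scale $K^\alpha$.

The letters $K,K',K_j,M$ always denote elements of $\{(6/5)^n:n=0,1,2,\dots\}$. We partition $\R$ into the shells
$$
\Omega_1=\{|\xi|\le1\},\qquad \Omega_K=\{5K/6<|\xi|\le K\}\quad(K>1).
$$
We write $P_K$ for the sharp Fourier projection onto $\Omega_K$, and $u_K=P_Ku$.

For a compact interval $J$ and $v\in C(J;L^2)$, let
$$
\|v\|_{W(J)}=\inf\Big\{\sum_n\|\phi_n\|_{L^2}\ :\ v(t)=\sum_n\theta_n(t)S(t)\phi_n\ \text{ for all }t\in J\Big\},
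$$
where the sums are countable and the $\theta_n$ are measurable complex-valued functions with $|\theta_n|\le1$. It is immediate that this norm increases with $J$, obeys the triangle inequality for countable sums, and satisfies
\begin{equation}\label{eq:W}
\sup_{t\in J}\|v(t)\|_{L^2}\le\|v\|_{W(J)},\qquad \|S(t)\phi\|_{W(J)}=\|\phi\|_{L^2},\qquad \|v\|_{W(J\cup J')}\le\|v\|_{W(J)}+\|v\|_{W(J')}
\end{equation}
for adjacent intervals $J,J'$. A function at frequency $K$ will be measured by
$$
\|v\|_{W_K(J)}=\sup\big\{\|v\|_{W(J')}:\ J'\subset J,\ |J'|\le K^\alpha\big\}.
$$
The main estimate is the following.

\begin{lem}[Quintilinear estimate]\label{lem:five}
Let $v_j=P_{K_j}v_j\in C(J;L^2)$, $j=1,\dots,5$, and $M=\max_jK_j$. If $|J|\le M^\alpha$, then
$$
\int_J\left|\int_\R v_1\cdots v_5\,dx\right|dt\lesssim(1+|J|)^{1/2}M^{-3/2}\prod_{j=1}^5\|v_j\|_{W_{K_j}(J)}.
$$
\end{lem}

After paying for the derivative in the nonlinearity, we are left with a gain of half a derivative, as in \cite{GPS}. The point is that the length of $J$ costs only $|J|^{1/2}$, rather than the factor $|J|$ obtained by adding up unit intervals. The gain therefore survives until $|J|$ is almost as large as the frequency. To state this for a solution $u$, set
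$$
Z(\tau)=\sup_K\,m(K)\|u_K\|_{W_K([0,\tau])},\qquad \kappa=\frac{1-\alpha}{4}.
$$

\begin{lem}[Long-time smoothing]\label{lem:smooth}
Let $u\in C(\R;H^1)$ solve \eqref{4kdv}, and let $0\le\tau\le N^\alpha$. If $J=[t_0,t_1]\subset[0,\tau]$ and $|J|\le K^\alpha$, then
$$
\|u_K(t)-S(t-t_0)u_K(t_0)\|_{W(J)}\lesssim K^{-\kappa}m(K)Z(\tau)^4.
$$
\end{lem}

Frequencies above $N$ are thus almost free on the whole of $[0,N^\alpha]$, and their mass hardly changes. Since the total mass is conserved, the mass below $N$ hardly changes either. This closes a bootstrap for $Z$.

\begin{nb}
Several ideas here are borrowed. Keeping the nonlinear part of the high frequencies in the space of the conserved quantity goes back to Bourgain \cite{B}. Lemma \ref{lem:smooth} is a long-time Strichartz estimate in the sense of Dodson \cite{D1}, who combined such estimates with the $I$-method for Schr\"odinger equations \cite{D2,D3}; a precursor is Roy's linear-nonlinear decomposition \cite{R}. On unit intervals, the half derivative was obtained in \cite{GPS}, by an argument that includes the three Airy estimates used below. Thin shells and the transfer of estimates through modulated free waves appear in \cite{T}, and the parity of the nonlinearity is used to separate frequencies in \cite{G,T,KM}.
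\end{nb}

Section \ref{sec:multi} contains the proofs of the two lemmas. The bootstrap and the scaling argument are carried out in Section \ref{sec:thm}.

\section{Multilinear estimates}\label{sec:multi}

\subsection{Preliminaries and proof of Lemma \ref{lem:five}}
We quote from \cite{KPV91,KPV93} the global-in-time local smoothing and maximal function estimates
\begin{equation}\label{eq:kpv}
\|\partial_xS(t)\phi\|_{L^\infty_xL^2_t}\lesssim\|\phi\|_{L^2},\qquad \|S(t)\phi\|_{L^4_xL^\infty_t}\lesssim\||\partial_x|^{1/4}\phi\|_{L^2}.
\end{equation}
The third Airy estimate is a special case of the bilinear estimate of \cite{G}, whose short proof we include.

\begin{lem}[Airy estimates]\label{lem:airy}
Let $v=P_Kv$ and $w=P_{K'}w$ belong to $C(J;L^2)$. With all norms taken over $J\times\R$,
\begin{align}
\|v\|_{L^4_xL^\infty_t}&\lesssim K^{1/4}\|v\|_{W(J)},\label{eq:max}\\
\|v\|_{L^\infty_xL^2_t}&\lesssim K^{-1}\|v\|_{W(J)}&&\text{if }K>1,\label{eq:kato}\\
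\|vw\|_{L^2_{t,x}}&\lesssim K^{-1}\|v\|_{W(J)}\|w\|_{W(J)}&&\text{if }K'\le(5/6)^2K.\label{eq:bil}
\end{align}
\end{lem}

\begin{proof}
If $v=\sum_n\theta_nS(t)\phi_n$, then $|v|\le\sum_n|S(t)P_K\phi_n|$ pointwise, and likewise for $w$. By the triangle inequality we may therefore take $v=S(t)\phi$ and $w=S(t)\psi$. Then \eqref{eq:max} and \eqref{eq:kato} follow from \eqref{eq:kpv}. For \eqref{eq:bil}, write
$$
vw=\frac1{2\pi}\int_{\Omega_K\times\Omega_{K'}}e^{ix(\xi+\zeta)+it(\xi^3+\zeta^3)}\hat\phi(\xi)\hat\psi(\zeta)\,d\xi\,d\zeta.
$$
On this domain $|\zeta|<5|\xi|/6$. Hence the map $(\xi,\zeta)\mapsto(\xi+\zeta,\xi^3+\zeta^3)$ is injective (its value determines the sum and the product of $\xi$ and $\zeta$), and its Jacobian has modulus $3(\xi^2-\zeta^2)\gtrsim K^2$. Changing variables and applying Plancherel's theorem in $(t,x)$ gives \eqref{eq:bil}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:five}]
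If $M\le5$, then $|J|\le 5$, and the inequalities of H\"older and Bernstein suffice. So let $M>5$, and order the factors so that $M=K_1\ge\dots\ge K_5$.

The integral vanishes unless there are $\xi_j\in\Omega_{K_j}$ with $\xi_1+\dots+\xi_5=0$. In that case $5M/6<|\xi_1|\le4K_2$. Moreover, three of the $\xi_j$ have the same sign and are balanced by the other two, so one of them has modulus at most $2M/3<(5/6)^2M$. Consequently,
$$
K_2>5M/24>1\qquad\text{and}\qquad K_5\le(5/6)^2M.
$$
Normalize $\|v_j\|_{W_{K_j}(J)}=1$. By H\"older's inequality on $J\times\R$,
$$
\|v_1\cdots v_5\|_{L^1_{t,x}}\le\|v_1v_5\|_{L^2_{t,x}}\|v_2\|_{L^\infty_xL^2_t}\|v_3\|_{L^4_xL^\infty_t}\|v_4\|_{L^4_xL^\infty_t}.
$$
For the first factor, cut $J$ into at most $1+|J|$ intervals of length at most $1$. For $v_j$, $j=2,3,4$, cut $J$ into at most $2M/K_j$ intervals of length at most $K_j^\alpha$, which is possible because $|J|\le M^\alpha$ and $\alpha<1$. Applying Lemma \ref{lem:airy} on each piece and summing, we find
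$$
\|v_1v_5\|_{L^2_{t,x}}^2\lesssim\frac{1+|J|}{M^2},\qquad
\|v_2\|_{L^\infty_xL^2_t}^2\lesssim\frac{M}{K_2}\cdot\frac1{K_2^2}\lesssim\frac1{M^2},\qquad
\|v_j\|_{L^4_xL^\infty_t}^4\lesssim\frac{M}{K_j}\cdot K_j=M\quad(j=3,4).
$$
The product of the four factors is thus $\lesssim(1+|J|)^{1/2}M^{-1}M^{-1}M^{1/4}M^{1/4}$, as claimed.
\end{proof}

\subsection{Proof of Lemma \ref{lem:smooth}}
We first observe that, up to a logarithm, the $W$ norm of a Duhamel integral can be bounded by testing against free waves.

\begin{lem}[Duhamel estimate]\label{lem:duh}
For $J=[t_0,t_1]$ and $F\in C(J;L^2)$, set $\mathcal DF(t)=\int_{t_0}^tS(t-t')F(t')\,dt'$ and
$$
A=\sup_{\|\phi\|_{L^2}=1}\int_J\left|\int_\R F(t)\,S(t)\phi\,dx\right|dt,\qquad B=|J|\sup_{t\in J}\|F(t)\|_{L^2}.
$$
Then $\|\mathcal DF\|_{W(J)}\lesssim A\log(2R)+BR^{-1/2}$ for every $R\ge1$. In particular, since $A\le B$, we have $\|\mathcal DF\|_{W(J)}\lesssim B$.
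\end{lem}

\begin{proof}
We may assume $|J|>0$. Let $e_n(t)=e^{2\pi int/|J|}$, and expand $S(-t)F(t)$ in a Fourier series in $L^2(J;L^2)$:
$$
S(-t)F(t)=\frac1{|J|}\sum_{n\in\mathbb Z}e_n(t)\phi_n,\qquad \phi_n=\int_J\overline{e_n(t)}\,S(-t)F(t)\,dt.
$$
Duality gives $\|\phi_n\|_{L^2}\le A$, and Parseval's identity gives $\sum_n\|\phi_n\|_{L^2}^2\le B^2$. Integrating term by term,
$$
\mathcal DF(t)=\sum_{n\in\mathbb Z}\left(\frac1{|J|}\int_{t_0}^te_n(t')\,dt'\right)S(t)\phi_n,
$$
and the coefficient in parentheses has modulus at most $1/(1+|n|)$. Hence
$$
\|\mathcal DF\|_{W(J)}\le\sum_{n\in\mathbb Z}\frac{\|\phi_n\|_{L^2}}{1+|n|}.
$$
The terms with $|n|\le R$ contribute $O(A\log(2R))$. By Cauchy-Schwarz, the others contribute $O(BR^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Write $Z=Z(\tau)$, which we may suppose finite. Since $\sum_{K'}u_{K'}$ converges to $u$ in $C(J;H^1)$, Duhamel's formula gives
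$$
u_K(t)-S(t-t_0)u_K(t_0)=-\sum_{K_1,\dots,K_4}\mathcal DP_K\partial_x(u_{K_1}\cdots u_{K_4})(t).
$$
Fix one term $F=P_K\partial_x(u_{K_1}\cdots u_{K_4})$ and let $M=\max\{K,K_1,\dots,K_4\}$. Then $|J|\le M^\alpha$ and $\|u_{K_j}\|_{W_{K_j}(J)}\le Z/m(M)$. In the notation of Lemma \ref{lem:duh}, an application of Lemma \ref{lem:five} with $v_5=S(t)\partial_xP_K\phi$ yields
$$
A\lesssim Q_M:=K(1+|J|)^{1/2}M^{-3/2}m(M)^{-4}Z^4,
$$
while Bernstein's inequality yields
$$
B\lesssim|J|KM^{3/2}m(M)^{-4}Z^4\le M^4Q_M.
$$
Taking $R=M^8$, we obtain $\|\mathcal DF\|_{W(J)}\lesssim Q_M\log(2M)$.

Each $M\ge K$ arises from $O(\log^4(2M))$ quadruples, and $Q_M\le(K/M)^{3/2-4\sigma}Q_K$. Therefore
$$
\|u_K(t)-S(t-t_0)u_K(t_0)\|_{W(J)}\lesssim\sum_{M\ge K}Q_M\log^5(2M)\lesssim\left(\frac{1+|J|}{K}\right)^{1/2}\frac{\log^5(2K)}{m(K)^4}\,Z^4.
$$
Finally, $|J|\le\min\{K,N\}^\alpha$ and $5\sigma<1/4<\alpha/2$, so that
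$$
\left(\frac{1+|J|}{K}\right)^{1/2}\lesssim K^{-2\kappa}\min\{1,N/K\}^{\alpha/2}\le K^{-2\kappa}m(K)^5.
$$
One factor $K^{-\kappa}$ absorbs the logarithm, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

As in \cite{C,GPS}, we take the local theory from \cite{G}. For $s>-1/6$ and $r>0$, there is a time $T_r>0$ such that each datum with $\|u_0\|_{H^s}\le r$ generates a solution in $C([-T_r,T_r];H^s)$. This solution is unique in the Bourgain space $X^{s,b}$, for some $b\in(1/2,1)$, and depends continuously on $u_0$. For real data and $s\ge0$, it is global and conserves mass.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $s\ge0$ is covered by the results just quoted, so let $s=-\sigma\in(-1/24,0)$. By the symmetry $(t,x)\mapsto(-t,-x)$, we need only consider positive times. In Steps 1--3, $u\in C(\R;H^1)$ is the solution with a nonzero real datum $u_0\in H^1$.

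\medskip
\textit{Step 1. An inequality for $Z$.} Let $\epsilon=\|Iu_0\|_{L^2}$ and $u_{\lo}=\sum_{K\le N}u_K$. Then
\begin{equation}\label{eq:data}
\|u_{\lo}(0)\|_{L^2}\le\epsilon,\qquad Z(0)=\sup_Km(K)\|u_K(0)\|_{L^2}\le\epsilon.
\end{equation}
Suppose that $\tau\le N^\alpha$ and that $Z=Z(\tau)$ is finite. For $K>N$, Lemma \ref{lem:smooth} applies with $J=[0,\tau]$:
\begin{equation}\label{eq:high}
\|u_K(t)-S(t)u_K(0)\|_{W([0,\tau])}\lesssim K^{-\kappa}m(K)Z^4.
\end{equation}
As $\|u_K(t)\|_{L^2}\le Z/m(K)$ on $[0,\tau]$, this implies
$$
\big|\|u_K(t)\|_{L^2}^2-\|u_K(0)\|_{L^2}^2\big|\lesssim K^{-\kappa}Z^5,\qquad K>N.
$$
By conservation of mass and orthogonality, for $t\in[0,\tau]$,
\begin{equation}\label{eq:low}
\|u_{\lo}(t)\|_{L^2}^2=\|u_{\lo}(0)\|_{L^2}^2-\sum_{K>N}\big(\|u_K(t)\|_{L^2}^2-\|u_K(0)\|_{L^2}^2\big)\le\epsilon^2+CZ^5.
\end{equation}
We can now bound $m(K)\|u_K\|_{W_K([0,\tau])}$ for every $K$. If $K>N$, we use \eqref{eq:data} and \eqref{eq:high}. If $K\le N$, we use Lemma \ref{lem:smooth} on each interval $[t_0,t_1]\subset[0,\tau]$ of length at most $K^\alpha$, and control $\|u_K(t_0)\|_{L^2}$ by \eqref{eq:low}. The result is
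\begin{equation}\label{eq:boot}
Z\le\epsilon+C\big(Z^{5/2}+Z^4\big),
\end{equation}
with $C$ depending only on $s$ and $\alpha$.

\medskip
\textit{Step 2. Bootstrap.} By \eqref{eq:boot}, there is $\epsilon_0=\epsilon_0(s,\alpha)\in(0,1)$ such that, for $\epsilon\le\epsilon_0$ and $\tau\le N^\alpha$,
\begin{equation}\label{eq:improve}
Z(\tau)\le5\epsilon\quad\Longrightarrow\quad Z(\tau)\le2\epsilon.
\end{equation}
Assume $\epsilon\le\epsilon_0$. The function $\partial_x(u^4)$ is bounded in $L^2$ on $[0,N^\alpha]$. Hence the last assertion of Lemma \ref{lem:duh} provides $\delta>0$, depending on $u$ and $N$ but not on $K$, such that
$$
\|u_K\|_{W([\tau,\tau'])}\le\|u_K(\tau)\|_{L^2}+\epsilon\qquad\text{whenever }0\le\tau\le\tau'\le\min\{\tau+\delta,N^\alpha\}.
$$
For such $\tau,\tau'$, \eqref{eq:W} gives $Z(\tau')\le2Z(\tau)+\epsilon$. In view of \eqref{eq:improve}, the bound $Z\le2\epsilon$ passes from $\tau$ to $\tau'$. It holds at $\tau=0$, so finitely many steps give $Z(N^\alpha)\le2\epsilon$. Summing \eqref{eq:high} over $K>N$ and using \eqref{eq:low}, we conclude that
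\begin{equation}\label{eq:apriori}
\|Iu_0\|_{L^2}\le\epsilon_0\quad\Longrightarrow\quad\sup_{t\in[0,N^\alpha]}\|u(t)-S(t)u_0\|_{L^2}\lesssim\|Iu_0\|_{L^2}.
\end{equation}

\medskip
\textit{Step 3. Scaling.} Now let $u_0$ have arbitrary size, and fix $T>0$ and $\eta>\sigma/(1-24\sigma)$. Set
$$
\gamma=\frac16-\sigma\Big(1+\frac3\alpha\Big).
$$
As $\alpha\to1$, we have $6\alpha\gamma\to1-24\sigma>0$. We may thus choose $\alpha$ so that $\gamma>0$ and $\sigma/(6\alpha\gamma)\le\eta$. Define $\lambda,N\ge1$ by
$$
\lambda^\gamma=\big(1+2\epsilon_0^{-1}\|u_0\|_{H^s}\big)(1+T)^{\sigma/\alpha},\qquad N^\alpha=\lambda^3(1+T).
$$
The function $u^\lambda(t,x)=\lambda^{-2/3}u(t/\lambda^3,x/\lambda)$ is again a solution. Since $m(\xi/\lambda)\le2(\lambda N)^\sigma(1+\xi^2)^{-\sigma/2}$,
$$
\|Iu^\lambda(0)\|_{L^2}\le2\lambda^{-1/6}(\lambda N)^\sigma\|u_0\|_{H^s}=2\lambda^{-\gamma}(1+T)^{\sigma/\alpha}\|u_0\|_{H^s}\le\min\{\epsilon_0,2\|u_0\|_{H^s}\}.
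$$
So \eqref{eq:apriori} applies to $u^\lambda$ on $[0,\lambda^3T]\subset[0,N^\alpha]$. Undoing the scaling,
$$
\sup_{t\in[0,T]}\|u(t)-S(t)u_0\|_{L^2}\lesssim\lambda^{1/6}\|u_0\|_{H^s}\lesssim(1+\|u_0\|_{H^s})^{\frac1{6\gamma}}(1+T)^\eta\|u_0\|_{H^s}.
$$
As $\|u(t)\|_{H^s}\le\|u_0\|_{H^s}+\|u(t)-S(t)u_0\|_{L^2}$, this proves \eqref{eq:growth} for data in $H^1$.

\medskip
\textit{Step 4. Rough data.} Let $u_0\in H^s$ be real, let $u$ be its solution on the maximal interval $[0,T^*)$, and let $T<T^*$. Choose real $u_0^n\in H^1$ converging to $u_0$ in $H^s$, with $\|u_0^n\|_{H^s}\le\|u_0\|_{H^s}$. By uniqueness and continuous dependence, the corresponding $H^1$ solutions converge to $u$ in $C([0,T];H^s)$. They all satisfy \eqref{eq:growth} with the same constant. By weak lower semicontinuity of the $L^2$ norm, $u$ satisfies it too. If $T^*$ were finite, $\|u(t)\|_{H^s}$ would then be bounded on $[0,T^*)$, and the local theory would extend $u$ beyond $T^*$. Hence $T^*=\infty$. Uniqueness and continuous dependence on bounded time intervals follow by iterating the local statements.
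\end{proof}

\end{document}
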